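\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}

\newcommand\CA{{\mathcal A}}
\newcommand\CO{{\mathcal O}}
\newcommand\CX{{\mathcal X}}
\newcommand\CY{{\mathcal Y}}
\newcommand\tO{{\widetilde{\mathcal O}}}
\newcommand\bO{{\overline{\mathcal O}}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fz{{\mathfrak z}}
\newcommand\BBC{{\mathbb C}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ad{\operatorname{ad}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Invariants, slices, and sheets]
{Invariants of reflection groups, Slodowy slices, and smoothness of sheets
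in Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a sheet in a complex semisimple Lie algebra and let $e$ be a
nilpotent element of $S$. We show that the polynomial functions on a Slodowy
slice at $e$ restrict onto the invariants of a reflection group acting on
the center of the Levi subalgebra attached to $S$. It follows that each
irreducible component of the intersection of $S$ with the slice is an affine
space, and that $S$ is smooth if and only if its generalized Springer map is
a Galois covering over the orbit of $e$. This criterion determines the smooth
sheets in all types: the simple Lie algebras have exactly fourteen singular
sheets, all in exceptional types. As applications, we prove that Losev's
birational sheets are smooth and we characterize the decomposition classes
whose regular closure is normal.
\end{abstract}

\maketitle


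\section{Introduction}

Let $G$ be the adjoint group of a complex semisimple Lie algebra $\fg$. The
elements of $\fg$ whose orbits have a given dimension form a locally closed
set, and the irreducible components of these sets are the \emph{sheets} of
$\fg$. The sheets of the classical Lie algebras are smooth by a theorem of Im
Hof \cite{imhof}, while one sheet in type $G_2$ has long been known to be
singular. In this paper we decide which sheets are smooth in general. The
answer is a criterion that is uniform in the type, together with the list of
the sheets that fail it.

The method comes from the work of Richardson \cite{richardson} and of
Douglass and R\"ohrle \cite{douglassroehrle} on regular decomposition
classes. There, normality is equivalent to the surjectivity of a restriction
map onto the invariants of a reflection group acting on the center $\fz$ of a
Levi subalgebra, and surjectivity forces an inclusion of exponents. The
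domain of their map is the algebra of Weyl group invariants, which is also
the coordinate ring of the Slodowy slice at a regular nilpotent element. We
replace it by the coordinate ring of an arbitrary Slodowy slice. For a sheet
the resulting restriction map turns out to be always surjective, provided the
reflection group on $\fz$ is Namikawa's Weyl group. The inclusion of
exponents then helps to identify the singular sheets.

As applications, we obtain the smoothness of birational sheets and an
extension of the normality criterion in \cite{douglassroehrle} to the regular
closures of all decomposition classes.


\section{Statement of the main results}\label{statement}

We identify $\fg$ with $\fg^*$ using the Killing form $\kappa$, and we denote
centralizers by subscripts. The facts about induced orbits and sheets
recalled here are in \cite{borho}, \cite{borhokraft}, and
\cite{lusztigspaltenstein}; see also \cite{frueh} for a recent account.

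A \emph{datum} is a pair $(L,\CO_L)$, where $L$ is a Levi subgroup of $G$ and
$\CO_L$ is a nilpotent orbit in its Lie algebra $\fl$. Let $\fz$ be the
center of $\fl$ and set $\fz^\circ=\{\,z\in\fz\mid \fg_z=\fl\,\}$. Choose a
parabolic subgroup $P$ with Levi factor $L$, and let $\fn$ be the nilradical
of its Lie algebra. The \emph{decomposition class} of the datum is
$G\cdot(\fz^\circ+\CO_L)$, and its closure is $G\cdot(\fz+\bO_L+\fn)$. The
nilpotent elements of this closure form the closure of one orbit $\CO$, the
orbit \emph{induced} from $\CO_L$. No orbit in $G\cdot(\fz+\bO_L+\fn)$ has
dimension greater than $\dim\CO$. The union of the orbits of dimension
$\dim\CO$ is the \emph{regular closure} of the class, which we denote by
$S=S(L,\CO_L)$.

An orbit is \emph{rigid} if it is not induced from a proper Levi subgroup. By
a theorem of Borho, $(L,\CO_L)\mapsto S(L,\CO_L)$ is a bijection between the
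conjugacy classes of data with $\CO_L$ rigid and the sheets of $\fg$.

Fix $e$ in $\CO\cap(\CO_L+\fn)$. Then $\CO\cap(\bO_L+\fn)=P\cdot e$ and
$G_e^\circ\subseteq P$. Thus, over $\CO$, the generalized Springer map
$G\times^P(\bO_L+\fn)\to\bO$ is the finite covering
\[
\tO=G/P_e\longrightarrow \CO=G/G_e .
\]
Set $A=G_e/G_e^\circ$ and $H=P_e/G_e^\circ$. The fiber over $e$ is $A/H$, and
the covering is Galois if and only if $H$ is normal in $A$. We call $[A:H]$
the \emph{degree} of the datum. The induction is \emph{birational} if the
degree is one. The datum is \emph{birationally rigid} if $\CO_L$ is not
birationally induced from a proper Levi subgroup of $L$. In particular, the
datum of a sheet is birationally rigid.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let $\Sigma=e+\fg_f$
be the Slodowy slice and let $Q$ be the centralizer of the triple, so that
$Q/Q^\circ=A$. The variety $K=S\cap\Sigma$ was introduced by Katsylo
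\cite{katsylo}, who showed for sheets that $Q^\circ$ acts trivially on it.
The proof below shows this for every birationally rigid datum, so $A$ acts on
$K$.

\begin{theorem}\label{main}
Let $(L,\CO_L)$ be birationally rigid and let $S=S(L,\CO_L)$. There are a
finite Coxeter group $W$, acting on $\fz$ as a reflection group, and a
morphism $\sigma\colon\fz/W\to\Sigma$ with the following properties.
\begin{enumerate}
\item The restriction map $\sigma^*\colon\BBC[\Sigma]\to\BBC[\fz]^W$ is
  surjective. Thus $\sigma$ is a closed embedding of an affine space.
\item The irreducible components of $K$ are the $A$-translates of
  $\sigma(\fz/W)$. The pointwise stabilizer of $\sigma(\fz/W)$ in $A$ is $H$
  and its setwise stabilizer is $N_A(H)$.
\item The normalization of $S$ is smooth and unramified over $S$.
\item The following are equivalent: $S$ is smooth; $S$ is normal; $K$ is
  irreducible; $H$ is a normal subgroup of $A$.
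\end{enumerate}
\end{theorem}

The group $W$ may have non-zero fixed vectors in $\fz$. We construct $\sigma$
and prove that $\sigma^*$ is surjective in \S\ref{prelim}, and we prove the
other statements in \S\ref{completion}. The proof is free of case
distinctions. Its main input is the description of the universal Poisson
deformation of $\Spec\BBC[\tO]$ due to Namikawa, Losev, Mason-Brown, and
Matvieievskyi, recalled in Theorem \ref{universal}. The new point is that a
tangent vector killed by $d\sigma$ would give a trivial deformation.

A sheet can be singular only if $A$ is non-abelian. This never happens in the
classical types, and it happens for just twelve orbits in the exceptional
types. In \S\ref{singular} we examine these orbits, using the published
tables of induced orbits, and prove the following.

\begin{theorem}\label{list}
A sheet in a simple Lie algebra is singular if and only if it appears in the
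last column of Table \ref{table}. There are $1$, $2$, $1$, $2$, and $8$
singular sheets in types $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$, respectively,
and none of them is normal.
\end{theorem}

The smoothness of the sheets of $\mathfrak{sl}_n$ goes back to Kraft, Luna,
and Peterson; see also \cite{bongartz}. Im Hof \cite{imhof} treated the
orthogonal and symplectic Lie algebras by identifying $K$ with a quotient of
$\fz$ by a reflection group through explicit calculations. Theorem \ref{main}
extends his description to all types. The singular sheet in type $G_2$ was
found by Slodowy; see \cite{borhokraft} and \cite{slodowy}. Normalizations of
closures of decomposition classes were studied by Broer \cite{broer}. The
results of Premet and Topley \cite{premettopley} on $\fg_e/[\fg_e,\fg_e]$
show that $K$ is an affine space for most orbits that lie in only one sheet.
We understand that Bulois has examined exceptional sheets by computer, so
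individual entries of Table \ref{table} may be known. We know of no published
classification.

The remainder of this section concerns two applications. For each
birationally rigid datum, Losev \cite[\S4]{losev} defines a \emph{birational
sheet}. It is a dense, locally closed subvariety of $S(L,\CO_L)$, and he
proves that its normalization is smooth and maps bijectively onto it. Theorem
\ref{main} shows that normalizing is unnecessary.

\begin{corollary}\label{birational}
Every birational sheet in a semisimple Lie algebra is smooth.
\end{corollary}

Now let $S=S(L,\CO_L)$ be a sheet. Let $M$ be a Levi subgroup containing $L$,
let $X\subseteq\fz$ be the center of its Lie algebra $\fm$, and let $\CO_M$
be the orbit in $\fm$ induced from $\CO_L$. Every decomposition class in $S$
has a datum $(M,\CO_M)$ of this form \cite[\S3]{borho}. Let $C_X$ be the
quotient of the setwise stabilizer of $X$ in $W$ by the pointwise stabilizer.

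\begin{theorem}\label{classes}
The regular closure $S(M,\CO_M)$ is normal if and only if
$S(M,\CO_M)\cap\Sigma$ is irreducible and the restriction map
$\rho\colon\BBC[\fz]^W\to\BBC[X]^{C_X}$ is surjective. The first condition
holds whenever $H=A$.
\end{theorem}

If $X$ is an intersection of reflecting hyperplanes of $W$, then by the main
theorem of \cite{douglassroehrle} the second condition is equivalent to
\[
\exp\bigl(\CA(X,C_X)\bigr)=\exp\bigl(\CA(\fz,W)^X\bigr)\subseteq
\exp\bigl(\CA(\fz,W)\bigr).
\]
Here $\CA(\,\cdot\,,\cdot\,)$ denotes a reflection arrangement and the
superscript denotes restriction to $X$. For the sheet of regular elements,
$\fz$ is a Cartan subalgebra, $W$ is the Weyl group, and $H=A=1$. This is the
situation of \cite{richardson} and \cite{douglassroehrle}.


\section{A preliminary result}\label{prelim}

Throughout this section $(L,\CO_L)$ is birationally rigid. Let $\gamma$ be
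the cocharacter of $G$ with differential $h$. The formula
$t*x=t^2\gamma(t)^{-1}x$ defines an action of $\BBC^*$ on $\Sigma$ that
commutes with $Q$. It fixes $e$, and its weights on $\fg_f$ are the integers
$2+j$, where $j\geq0$ runs over the eigenvalues of $\ad h$ on $\fg_e$. We let
$\BBC^*$ act on $\fz$ with weight $2$.

\begin{proposition}\label{surj}
There is a finite Coxeter group $W$ acting on $\fz$ as a reflection group,
with quotient map $\pi\colon\fz\to B=\fz/W$, and there are
$\BBC^*$-equivariant morphisms $\sigma_a\colon B\to\Sigma$, indexed by $a$ in
$A/H$, such that:
\begin{enumerate}
\item $\sigma_{qa}=q\circ\sigma_a$ for all $q$ in $Q$;
\item $G\cdot(z+\bO_L+\fn)\cap\Sigma=\{\,\sigma_a(\pi(z))\mid a\in A/H\,\}$
  for all $z$ in $\fz$;
\item the morphisms $\sigma_a$ are pairwise distinct;
\item each map $\sigma_a^*\colon\BBC[\Sigma]\to\BBC[\fz]^W$ is surjective.
\end{enumerate}
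\end{proposition}

We begin with the results from deformation theory that are needed. Let $\CY$
be the normalization of $G\times^P(\fz+\bO_L+\fn)$ and set $R=\BBC[\CY]$. The
natural map $\CY\to\fg\times\fz$ is proper. Hence $R$ is finite over
$\BBC[\fg\times\fz]$ and $\CY\to\Spec R$ is surjective. Scaling by $t^2$
gives $R$ a grading by non-negative even integers, with $R_0=\BBC$ and with
the linear functions on $\fg$ and $\fz$ in degree $2$. The algebra $R$ has a
natural $\BBC[\fz]$-bilinear Poisson bracket of degree $-2$. The map
$\mu\colon\Spec R\to\fg$ is a moment map: $\mu^*\colon\fg\to R_2$ is a
homomorphism of Lie algebras that generates the action of $G$.

Set $\CX_0=\Spec\BBC[\tO]$. This is a graded Poisson variety that is finite
over $\bO$, and $\tO$ is the preimage of $\CO$ in it. Let $B'$ be the
spectrum of a finitely generated, non-negatively graded algebra whose degree
zero part is $\BBC$. A \emph{graded deformation} of $\CX_0$ over $B'$ is a
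flat affine $B'$-scheme with a compatible grading, a $\BBC[B']$-bilinear
Poisson bracket of degree $-2$, and an identification of its fiber over the
vertex with $\CX_0$. Isomorphisms are required to respect all of this
structure.

\begin{theorem}\label{universal}
The morphism $\Spec R\to\fz$ is a graded deformation of $\CX_0$. There is a
finite Coxeter group $W$, acting on $\fz$ as a reflection group and
compatibly on $R$ by graded Poisson automorphisms that induce the identity on
$\BBC[\tO]$, with the following properties. Set $B=\fz/W$ and
$\CX=\Spec R^W$. Then $\Spec R=\fz\times_B\CX$, and $p\colon\CX\to B$ is a
universal graded deformation of $\CX_0$. That is, every graded deformation of
$\CX_0$ over a base $B'$ is isomorphic to the pullback of $\CX$ along a unique
$\BBC^*$-equivariant morphism $B'\to B$.
\end{theorem}

The universal deformation of a conical symplectic singularity and the group
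$W$ were constructed by Namikawa \cite{namikawaI}, \cite{namikawaII}; the
graded formulation is in \cite[\S2]{losev}. The identification with the
family $\CY$ is in \cite[\S4]{losev} when $\tO=\CO$ and in
\cite[\S\S7.1--7.2]{lmm} in general. This is the only place where birational
rigidity is used.

\begin{lemma}\label{moment}
Two Lie algebra homomorphisms $\fg\to R_2$ that induce the same map
$\fg\to\BBC[\tO]$ are equal.
\end{lemma}

\begin{proof}
Their difference takes values in the kernel of $R_2\to\BBC[\tO]$. This kernel
is $\fz^*$, which is central. Hence the two homomorphisms agree on
$[\fg,\fg]=\fg$.
\end{proof}

By the lemma, $\mu^*(\fg)\subseteq R^W$. Since $G$ is connected, it commutes
with $W$. Thus $G$ acts on $\CX$ over $B$, with a moment map that we again
call $\mu$, and $(\mu,p)\colon\CX\to\fg\times B$ is finite. The fiber of
$\CX$ over $\pi(z)$ is the fiber of $\Spec R$ over $z$, and so
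\begin{equation}\label{image}
\mu\bigl(p^{-1}(\pi(z))\bigr)=G\cdot(z+\bO_L+\fn).
\end{equation}

We now construct the morphisms $\sigma_a$. Let $Z=\mu^{-1}(\Sigma)$ be the
scheme-theoretic preimage of $\Sigma$ in $\CX$. It is stable under $Q$ and
under the action $t*y=\gamma(t)^{-1}(t\cdot y)$ of $\BBC^*$, for which $\mu$
and $p$ are equivariant. Grade $\BBC[Z]$ by this action. The grading is
bounded below, because $Z$ is finite over $\Sigma\times B$.

The slice $\Sigma$ meets $\bO$ only at $e$, and does so transversally.
Moreover, $\tO\to\CO$ is \'etale. Therefore the fiber of $Z$ over the vertex
of $B$ is the reduced finite set $A/H$. Its coordinate ring lies in degree
zero, so by the graded Nakayama lemma $\BBC[Z]$ is generated as a
$\BBC[B]$-module by elements of degree zero. It follows that $\BBC[Z]_0$ is
the algebra of functions on $A/H$. Its idempotents give a decomposition
\[
Z=\coprod_{a\in A/H}Z_a
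\]
in which $Z_a$ contains the point $a$ and $p\colon Z_a\to B$ is a closed
embedding.

The variety $\CX$ is irreducible of dimension $\dim\CO+\dim B$, and $Z$ is
defined in $\CX$ by $\dim\CO$ equations. So $\dim Z_a\geq\dim B$. As $B$ is
reduced and irreducible, $p\colon Z_a\to B$ is an isomorphism. Let
$s_a\colon B\to Z_a$ be its inverse and define $\sigma_a=\mu\circ s_a$. The
group $Q$ permutes the $Z_a$ as it permutes $A/H$, which proves (1).
Statement (2) follows from \eqref{image}.

To prove (3), take $z$ in $\fz^\circ$. Then $G_z=L$, and the fiber of
$G\times^P(\fz+\bO_L+\fn)$ over $z$ is $G\times^L(z+\bO_L)$, which maps
bijectively onto $G\cdot(z+\bO_L)$. Normalization changes nothing over
$\CO_L$. Hence each element of $G\cdot(z+\CO_L)$ has exactly one preimage in
the fiber of $\CY$ over $z$, and so exactly one in $p^{-1}(\pi(z))$. By
transversality, every orbit that meets $\Sigma$ has dimension at least
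$\dim\CO$, so $\sigma_a(\pi(z))$ lies in $G\cdot(z+\CO_L)$. The points
$s_a(\pi(z))$ are distinct, and therefore so are the points
$\sigma_a(\pi(z))$.

It remains to prove (4). The map $\sigma_a^*$ is a graded homomorphism
between polynomial algebras with generators of positive degree. Such a map is
surjective as soon as it is surjective on the cotangent spaces at the
vertices. So it suffices to prove the next lemma.

\begin{lemma}\label{immersion}
The differential of $\sigma_a$ at the vertex of $B$ is injective.
\end{lemma}

\begin{proof}
The kernel of the differential is $\BBC^*$-stable. Let $\xi$ be a homogeneous
vector in it. View $\xi$ as an equivariant morphism $T\to B$, where
$T=\Spec\BBC[\epsilon]/(\epsilon^2)$ and $\epsilon$ has the appropriate
positive degree. Let $\CX_\xi$ be the pullback of $\CX$ to $T$, and let $U$
be the open subscheme of $\CX_\xi$ whose underlying set is $\tO$. The section
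$s_a$ gives a section $s\colon T\to U$. Because $d\sigma_a(\xi)=0$, the
composite $\mu\circ s$ is the constant morphism with value $e$.

Consider the orbit map $G\times T\to U$ of $s$. Both schemes are flat over
$T$, and modulo $\epsilon$ this map is the quotient map $G\to\tO$. Hence it
is faithfully flat. Its composite with $\mu$ is $g\mapsto g\cdot e$, so every
polynomial vanishing on $\CO$ pulls back to zero on $U$. Thus $\mu$ and $p$
define a morphism
\[
\nu\colon U\longrightarrow\CO\times T .
\]
This is a morphism of flat $T$-schemes that is \'etale modulo $\epsilon$, and
so it is \'etale. Since \'etale morphisms lift uniquely across nilpotent
thickenings, there is a unique isomorphism $U\cong\tO\times T$ over
$\CO\times T$ that is the identity modulo $\epsilon$. By uniqueness, it is
$\BBC^*$-equivariant.

This isomorphism respects the Poisson brackets. Indeed, both brackets are
$\BBC[T]$-bilinear and satisfy $\{\mu^*x,\mu^*y\}=\mu^*[x,y]$ for $x,y$ in
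$\fg$, and the differentials of the functions $\mu^*x$ generate
$\Omega_{U/T}$ because $\nu$ is \'etale.

Finally, by flatness, restriction from $\CX_\xi$ to $U$ maps the exact
sequence
\[
0\longrightarrow\BBC[\CX_0]\overset{\epsilon}{\longrightarrow}\BBC[\CX_\xi]
\longrightarrow\BBC[\CX_0]\longrightarrow0
\]
to the exact sequence $0\to\BBC[\tO]\to\BBC[U]\to\BBC[\tO]$. The two outer
maps are isomorphisms by the definition of $\CX_0$, so the middle one is too.
Therefore
\[
\BBC[\CX_\xi]=\BBC[U]\cong\BBC[\tO]\otimes\BBC[T],
\]
and $\CX_\xi$ is the trivial graded deformation. The uniqueness in Theorem
\ref{universal} gives $\xi=0$.
\end{proof}

Proposition \ref{surj} is now proved. As in \cite{douglassroehrle},
surjectivity gives an inclusion of exponents. Let $\exp(W)$ be the multiset
of degrees of $W$ on $\fz$, each decreased by one. Let $\exp(e)$ be the
multiset of numbers $j/2$, where $j$ runs over the eigenvalues of $\ad h$ on
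$\fg_e$. Write $\fq$ for the Lie algebra of $Q$.

\begin{corollary}\label{exponents}
We have $\exp(W)\subseteq\exp(e)$. If $\fq$ has trivial center, then
$\fz^W=0$.
\end{corollary}

\begin{proof}
The differential of $\sigma_a$ embeds $T_0B$ equivariantly in $\fg_f$. The
weights of these spaces are $2+2m$, with $m$ in $\exp(W)$ and $\exp(e)$,
respectively. The weight $2$ subspace of $T_0B$ has dimension $\dim\fz^W$,
and that of $\fg_f$ is $\fq$. By Proposition \ref{surj}(1), $Q^\circ$ fixes
the image of $\sigma_a$ pointwise. So the weight $2$ subspace of $T_0B$ maps
into the center of $\fq$.
\end{proof}


\section{Completion of the proof of Theorem \ref{main}}\label{completion}

We first recall Katsylo's reduction to the slice \cite{katsylo}, in a form
valid for every datum.

\begin{lemma}\label{slice}
Let $S=S(L,\CO_L)$, where $(L,\CO_L)$ is any datum. Then
$S\cap\Sigma=\overline S\cap\Sigma$, and the action map
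$G\times(S\cap\Sigma)\to S$ is smooth and surjective.
\end{lemma}

\begin{proof}
Orbits meeting $\Sigma$ have dimension at least $\dim\CO$, which gives the
first statement. The map $G\times\Sigma\to\fg$ is smooth \cite{slodowy}. By
base change, the scheme $S\cap\Sigma$ is reduced and
$G\times(S\cap\Sigma)\to S$ is smooth.

Let $x$ be in $S$. The nilpotent elements in the closure of $\BBC^*G\cdot x$
form a closed $G$-stable set of dimension $\dim G\cdot x=\dim\CO$
\cite{borhokraft}. This set lies in $\bO$, so it contains $e$. The set
$G\cdot\Sigma$ is an open neighborhood of $e$ that is stable under $G$ and
under scaling. Hence it contains $x$.
\end{proof}

Next we compare data that give the same covering.

\begin{lemma}\label{compare}
Let $(L,\CO_L)$ and $(L',\CO_{L'})$ be birationally rigid data that induce
the same orbit $\CO$, and let $\theta\colon\tO\to\tO'$ be an isomorphism of
their coverings of $\CO$. Then there is a morphism $\varphi\colon B\to B'$
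such that $\sigma_a=\sigma'_{\theta(a)}\circ\varphi$ for every point $a$ of
$\tO$ over $e$. Moreover, $S(L,\CO_L)=S(L',\CO_{L'})$.
\end{lemma}

\begin{proof}
Primes denote the objects attached to the second datum. The brackets on $\tO$
and $\tO'$ are pulled back from $\CO$, and the actions of the connected group
$\BBC^*$ lift the same action on $\CO$. So $\theta$ respects both structures,
and it makes $\CX$ a graded deformation of $\CX_0'$. Theorem \ref{universal}
gives a morphism $\varphi\colon B\to B'$ and a graded Poisson morphism
$\tilde\theta\colon\CX\to\CX'$ over $\varphi$ that extends $\theta$.

By Lemma \ref{moment}, $\mu'\circ\tilde\theta=\mu$. Hence $\tilde\theta$ maps
$Z$ into $Z'$. Since $Z_a$ is connected and contains $a$, it is mapped into
$Z'_{\theta(a)}$. This proves the formula. Proposition \ref{surj}(2) and
Lemma \ref{slice} now give $S(L,\CO_L)\subseteq S(L',\CO_{L'})$, and equality
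follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma=\sigma_H$, the morphism indexed by the trivial coset. Statement
(1) is Proposition \ref{surj}(4).

By Proposition \ref{surj} and Lemma \ref{slice}, $Q^\circ$ acts trivially on
$K$, and $K$ is the union of the sets $\sigma_{gH}(B)=g\,\sigma(B)$ for $g$
in $A$. These sets are closed, irreducible, and of the same dimension, so
they are the components of $K$. An element $g$ fixes $\sigma(B)$ pointwise
exactly when $\sigma_{gH}=\sigma_H$. By Proposition \ref{surj}(3), this means
that $g$ is in $H$.

The setwise stabilizer of $\sigma(B)$ normalizes the pointwise stabilizer, so
it is contained in $N_A(H)$. Conversely, each $g$ in $N_A(H)$ defines an
automorphism of the covering $\tO$ that sends the point $H$ to $gH$. By Lemma
\ref{compare}, $\sigma(B)\subseteq g\,\sigma(B)$, and hence the two sets are
equal. This proves (2).

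The components of $K$ are smooth, so the normalization of $K$ is their
disjoint union. It is smooth and unramified over $K$. Normalization commutes
with smooth base change, and so (3) follows from Lemma \ref{slice}.

By the same lemma, $S$ is smooth, or normal, if and only if $K$ is. By (2),
$K$ has $[A:N_A(H)]$ components. If there is only one, then $K$ is an affine
space. If there are several, then they all pass through $e$, and $K$ is not
normal. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{birational}]
A birational sheet is dense and locally closed in $S(L,\CO_L)$, hence open.
Its normalization is therefore smooth and unramified over it, by Theorem
\ref{main}(3). By Losev's theorem the normalization map is bijective. A
finite, unramified, bijective morphism onto a variety is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
If $x$ is in $X$ and $\fg_x=\fm$, then
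\[
G\cdot(x+\bO_L+\fn)=G\cdot\bigl(x+\bO_L+(\fn\cap\fm)\bigr)=G\cdot(x+\bO_M).
\]
Hence the closed irreducible set $G\cdot(X+\bO_L+\fn)$ is the closure of
$S(M,\CO_M)$. Induction is transitive, so $\CO_M$ induces $\CO$. Proposition
\ref{surj}(2) and Lemma \ref{slice} give
\[
S(M,\CO_M)\cap\Sigma=\bigcup_{a\in A/H}\sigma_a(\pi(X)).
\]
Each set in this union contains $e$ and is isomorphic to $\pi(X)$. Thus
$S(M,\CO_M)$ is normal if and only if these sets coincide and $\pi(X)$ is
normal. When $H=A$ there is only one set.

The coordinate ring of $\pi(X)$ is the image of $\rho$. The map
$X/C_X\to\pi(X)$ is finite. It is also birational, because an element of $W$
that sends a general point of $X$ into $X$ stabilizes $X$. So it is the
normalization of $\pi(X)$, and $\pi(X)$ is normal if and only if $\rho$ is
surjective.
\end{proof}


\section{The singular sheets}\label{singular}

In this section $\fg$ is simple and we prove Theorem \ref{list}. The groups
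$A$, the types of the centralizers $\fq$, the weighted Dynkin diagrams, and
the Springer correspondence are taken from \cite[Ch.~13]{carter}. The sheets
that contain a given orbit are taken from the tables of de Graaf and
Elashvili \cite{degraafelashvili}. Coverings arising from induction are also
computed in \cite{fu} and \cite{mm}, but we derive directly what we need
about $H$.

The group $A$ is abelian except for the twelve orbits in Table \ref{table}.
By Theorem \ref{main}, all sheets containing any other nilpotent orbit are
smooth. The table lists every sheet that contains one of the twelve. Labels
follow Bala and Carter: a tilde indicates short roots, and $(A_3+A_1)'$ is
the class in $E_7$ that comes from $E_6$. We write $L$ for the datum
$(L,\{0\})$, and $\CO_L$ is zero in each factor of type $A$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{c|c|c|l|l}
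$\fg$ & $\CO$ & $A$ & smooth sheets & singular sheets\\
\hline\hline
$G_2$ & $G_2(a_1)$ & $S_3$ & $\widetilde A_1$ & $A_1$\\
\hline
$F_4$ & $F_4(a_3)$ & $S_4$ & $A_1+\widetilde A_2$ &
  $A_2+\widetilde A_1$; \ $B_2$\\
\hline
$E_6$ & $D_4(a_1)$ & $S_3$ & $2A_2+A_1$; \ $(D_4,[2^2,1^4])$ & $A_3+A_1$\\
\hline
$E_7$ & $D_4(a_1)$ & $S_3$ & $A_5+A_1$ & $(D_6,[2^4,1^4])$\\
 & $E_7(a_5)$ & $S_3$ & $2A_2+A_1$; \ $(D_4,[2^2,1^4])$ & $(A_3+A_1)'$\\
\hline
$E_8$ & $D_4(a_1)$ & $S_3$ & $E_6+A_1$ & $(E_7,2A_1)$\\
 & $D_4(a_1)+A_1$ & $S_3$ & $\CO$ itself & none\\
 & $E_7(a_5)$ & $S_3$ & $(E_6+A_1,3A_1)$ & $(E_7,(A_3+A_1)')$\\
 & $E_8(a_7)$ & $S_5$ & $A_4+A_3$ & $A_5+A_1$; \ $(D_6,[2^4,1^4])$;\\
 & & & & $(D_5+A_2,[2^2,1^6])$\\
 & $E_8(b_6)$ & $S_3$ & $A_3+A_2+A_1$; \ $(D_4+A_2,[2^2,1^4])$ &
  $(E_6+A_1,2A_2+A_1)$\\
 & $E_8(a_6)$ & $S_3$ & $2A_2+2A_1$; \ $(D_4+A_1,[2^2,1^4])$ & $A_3+2A_1$\\
 & $E_8(b_5)$ & $S_3$ & $2A_2+A_1$; \ $(D_4,[2^2,1^4])$ & $A_3+A_1$
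\end{tabular}
\medskip
\caption{The sheets whose nilpotent orbit has non-abelian component group.}
\label{table}
\end{table}

\begin{lemma}\label{rules}
\begin{enumerate}
\item The conjugacy class of $H$ in $A$ depends only on the sheet. Distinct
  sheets containing $\CO$ give distinct conjugacy classes.
\item If $\CO$ is even, then the sheet with datum $(G_h,\{0\})$ contains
  $\CO$ and has degree one.
\item If $L\subseteq M$ are Levi subgroups and $\CO_L$ induces $\CO_M$, then,
  for nested parabolic subgroups, the degree of $(L,\CO_L)$ in $G$ is the
  product of its degree in $M$ and the degree of $(M,\CO_M)$ in $G$.
\item If $(L,\CO_L)$ is the datum of a sheet, $\dim\fz=1$, and $\fq$ has
  trivial center, then $N_A(H)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Theorem \ref{main}(2) and Lemma \ref{compare}.
Statement (2) holds because $e$ is a Richardson element for its
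Jacobson--Morozov parabolic subgroup, and that subgroup contains $G_e$. For
(3), the generalized Springer map of $(L,\CO_L)$ factors through that of
$(M,\CO_M)$, and the first map in the factorization is induced from the
generalized Springer map of $(L,\CO_L)$ in $M$.

In (4), Corollary \ref{exponents} gives $W=\{\pm1\}$, so $\kappa(z,z)$ is a
coordinate on $B$. By Proposition \ref{surj}(2), this coordinate is the
pullback under $\sigma$ of the $A$-invariant function $\kappa(x,x)$. Hence
any element of $A$ that stabilizes $\sigma(B)$ fixes it pointwise. Now apply
Theorem \ref{main}(2).
\end{proof}

The orbit $D_4(a_1)+A_1$ in $E_8$ is rigid, so it is a sheet by itself. The
orbit $E_7(a_5)$ in $E_8$ is treated last. The other ten orbits in the table
are even, and the first sheet listed for each is the one in Lemma
\ref{rules}(2). That sheet is smooth, and by Lemma \ref{rules}(1) every other
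sheet containing $\CO$ has $H\neq A$. When $A=S_3$, a sheet is singular if
and only if its degree is three.

We also need one calculation in $\mathfrak{so}_{10}$. The orbit $[3^2,1^4]$
is even, so it is induced with degree one from the zero orbit of a Levi
subgroup of type $A_3+A_1$. It is induced from $(D_4,[2^2,1^4])$ with degree
two. To see this, let $x$ have Jordan type $[3^2,1^4]$. The fiber over $x$
consists of the isotropic lines $\ell\subseteq\ker x$ such that $x$ has type
$[2^2,1^4]$ on $\ell^\perp/\ell$. These are the two lines in the plane
$\operatorname{im}x^2$ that are isotropic for the non-degenerate symmetric
form $(x^2u,x^2v)\mapsto\langle u,x^2v\rangle$.

\subsubsection*{The orbits $G_2(a_1)$, $F_4(a_3)$, and $E_8(a_7)$}
Each point of $A/H$ is a conjugate $P'$ of $P$. The Borel subgroups of $P'$
whose Lie algebras contain $e$ form a variety isomorphic to the Springer
fiber of $\CO_L$ in $L$. This variety has the same dimension as the Springer
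fiber of $e$, so it is a union of components of the latter. Distinct points
of $A/H$ give disjoint unions. Therefore $\BBC[A/H]$ embeds in the
permutation representation of $A$ on the components of the Springer fiber of
$e$.

For these three orbits the sign character of $A$ does not occur in that
representation \cite[\S13.3]{carter}. So $H$ is not contained in the
alternating group. Every proper normal subgroup of $S_3$, $S_4$, or $S_5$
lies in the alternating group. Thus all the sheets with $H\neq A$ are
singular.

\subsubsection*{The orbit $D_4(a_1)$ in $E_6$}
Induce through a Levi subgroup of type $D_5$. By Lemma \ref{rules}(3) and the
calculation above, the sheets $A_3+A_1$ and $(D_4,[2^2,1^4])$ have degrees
$d$ and $2d$ for some $d$. Since $d\neq1$ and $2d$ divides $6$, we have
$d=3$. So the three sheets $2A_2+A_1$, $A_3+A_1$, and $(D_4,[2^2,1^4])$ have
degrees $1$, $3$, and $6$, and only the second is singular.

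\subsubsection*{The orbit $E_7(a_5)$ in $E_7$ and the orbits $E_8(b_5)$ and
$E_8(a_6)$}
Let $M$ be of type $E_6$, $E_6$, and $E_6+A_1$, respectively. In each case
the three data lie in $M$. By the previous case they induce the orbit
$D_4(a_1)$ of $M$ with degrees $1$, $3$, and $6$. Their degrees in $G$ divide
$6$, so by Lemma \ref{rules}(3) they are again $1$, $3$, and $6$.

\subsubsection*{The orbit $D_4(a_1)$ in $E_7$ and $E_8$}
Here $\fq$ is of type $3A_1$ and $D_4$, respectively. The second sheet has
$\dim\fz=1$ and $H\neq A$, so it is singular by Lemma \ref{rules}(4).

\subsubsection*{The orbit $E_8(b_6)$}
The sheet $A_3+A_2+A_1$ has degree one. Inducing through a Levi subgroup of
type $D_5+A_2$ shows that $(D_4+A_2,[2^2,1^4])$ has degree two, so this sheet
is smooth. For the third sheet we have $\dim\fz=1$, $\fq=0$, and $H\neq A$.
It is singular by Lemma \ref{rules}(4).

\subsubsection*{The orbit $E_7(a_5)$ in $E_8$}
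Here $\fq$ is of type $A_1$ and both sheets have $\dim\fz=1$. By parts (1)
and (4) of Lemma \ref{rules}, one of them has $H=A$ and the other has
$|H|=2$. It is enough to show that, for the datum $(E_6+A_1,3A_1)$, the group
$H$ contains an element of order three.

Fix a maximal torus, and identify its Lie algebra with its dual so that roots
have squared length $2$. Let $s$ be an element of order three in this torus
whose centralizer $G_s$ has type $E_6+A_2$. Set $z=\beta_1+\beta_2+\beta_3$,
where $\beta_1$ and $\beta_2$ are orthogonal roots of the factor $E_6$ and
$\beta_3$ is a root of the factor $A_2$. The vectors of squared length $6$ in
the root lattice of $E_8$ form one Weyl group orbit, with stabilizer of type
$E_6+A_1$. Hence $L=G_z$ has type $E_6+A_1$. The roots of $G_s$ orthogonal to
$z$ form a system of type $D_4$ in the factor $E_6$ of $G_s$.

Let $x$ be an element of type $[3,2^2,1]$ in the corresponding subalgebra
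$\mathfrak{so}_8$. Then the $L$-orbit $\CO_L$ of $x$ is $3A_1$. Let $P$ be a
parabolic subgroup with Levi factor $L$. A general element $e'$ of
$x+(\fn\cap\fg_s)$ lies in the orbit of $G_s$ induced from that of $x$. This
is the product of the orbit $A_5$ in $E_6$ \cite{degraafelashvili} and the
regular orbit in $A_2$. So $e'$ is regular nilpotent in a subalgebra of type
$A_5+A_2$, and its $G$-orbit is $E_7(a_5)$ \cite{sommers}.

We may therefore take $e=e'$, and then $s$ is in $P_e$. Every semisimple
element of $G_e^\circ$ lies in a maximal torus of $G_e^\circ$, and so it
centralizes a Levi subgroup of type $E_7$. The element $s$ does not. Hence
the image of $s$ in $H$ has order three.

All twelve orbits have now been considered, and Theorem \ref{list} follows.


\end{document}
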